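\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\EE}{\mathbf{E}}

\title{Policy Iteration is Polynomial in the Mixing Time:\\
Multichain Average Control of Piecewise Deterministic Markov Processes and the Simplex Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of steps of a policy iteration algorithm (PIA) for the long run average control of piecewise deterministic Markov processes (PDMP's) on a general state space. Policies may have several recurrent classes, and no compactness or continuity is assumed. Let $\tau$ bound the post-jump densities, the ratio of mean sojourn times and the Ces\`aro mixing time of every policy. If small improvements are postponed, the PIA finds an $\epsilon$-optimal policy in $\tau^{O(1)}\log^3(1/\epsilon)$ iterations. For finite Markov decision processes the same proof shows that the simplex method with Dantzig's rule is strongly polynomial whenever all policies mix in polynomial time. This holds for every discount factor and for the multichain average cost, however small the stationary probabilities are.
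\end{abstract}

\noindent{\small{\bf Keywords:} piecewise deterministic Markov processes, average cost, multichain models, policy iteration, simplex method, mixing time.\\
{\bf AMS subject classification:} 90C40, 60J25, 93E20, 90C05.}

\section{Introduction}

This paper is concerned with whether, and how fast, the policy iteration algorithm (PIA) solves a long run average cost problem. The controlled system is a piecewise deterministic Markov process (PDMP) in the sense of Davis \cite{Da}. Such a process moves along a flow and is relocated at random, either at a state-dependent rate or on reaching a boundary. Observed at its jumps it is a semi-Markov decision model, and our results apply equally to such models and to ordinary Markov decision processes (MDP's).

Our starting point is the work of Costa and Dufour \cite{CD}, who based a PIA for PDMP's on a pseudo-Poisson equation for the post-jump chain. Their convergence theorem requires every policy to be geometrically ergodic. It also assumes that the relative value functions produced by the algorithm have a pointwise convergent subsequence, and it gives no rate. Ergodicity and regularity hypotheses are likewise used in \cite{HP,HL,Me}. The difficulty is real: Dekker \cite{De} gave a multichain model with finitely many states and compact action sets in which policy improvement does not approach the optimal cost.

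For finite MDP's, with $n$ states and $m$ actions in all, the question is whether the number of iterations is polynomial in $n$ and $m$. In general it is not, either for Howard's rule \cite{Ho}, which switches every improvable state \cite{Fe}, or for Dantzig's simplex rule, which makes only the best switch \cite{DM}. Polynomial bounds are known in the following cases:
\begin{itemize}
\item a fixed discount factor (Ye \cite{Ye});
\item one state to which all policies return quickly (Akian and Gaubert \cite{AG});
\item deterministic transitions, for Dantzig's rule (Post and Ye \cite{PY} for discounted costs, Zhong and Ye \cite{ZY} for average costs);
\item polynomial transient times and recurrent states of frequency at least $1/\mathrm{poly}(n)$, for Dantzig's rule (Scherrer \cite{Sc}).
\end{itemize}
Howard's rule is exponential even for deterministic transitions \cite{ZY}. A strongly polynomial algorithm for general linear programming has recently been announced \cite{LP}; our concern is the behavior of policy iteration itself.

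We show that fast mixing is enough. The mixing time is understood in the Ces\`aro sense, so that periodic and multichain policies are allowed. There are two main results.
\begin{itemize}
\item Theorem \ref{main1} treats PDMP's on a general state space. Let $\tau$ bound the mixing times, the post-jump densities and the ratio of mean sojourn times. A PIA that postpones small improvements stops after $\tau^{O(1)}\log^3(1/\epsilon)$ iterations, with a policy that is $\epsilon$-optimal among all strategies. Nothing is assumed about the iterates or about the recurrent classes.
\item Theorem \ref{main2} treats finite MDP's. Dantzig's rule makes a number of pivots polynomial in $n$, $m$ and the mixing time, uniformly in the costs and the discount factor, and also for the average cost.
\end{itemize}
To our knowledge, the first is the first such bound for multichain models on a general state space. The second gives one polynomial bound for the deterministic models of \cite{PY,ZY}, for the one-player models of \cite{AG}, and for models with arbitrarily small stationary probabilities and no common renewal state, to which none of the discount-free bounds above applies. It neither contains nor follows from \cite{Sc}, which allows slow mixing inside a recurrent class. Our exponents are large and we have not tried to reduce them. We also do not cover the unbounded costs or the singular jump kernels allowed in \cite{CD}.

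We use two known ideas. One is the contraction and action elimination argument of Ye \cite{Ye}, in the form given to it by Kitahara and Mizuno \cite{KM}. The other, from \cite{PY,Sc}, is that a switch at a frequently visited state makes substantial progress. The obstacle is a switch at a state that is recurrent but very rarely visited. It makes almost no progress, yet it can force all transient states to be optimized again. The new ingredient is Proposition \ref{flux}. It shows that such switches stay inside a closed subsystem, since otherwise some policy would leak slowly out of a recurrent class. On that subsystem a \emph{signed} initial measure makes all occupation measures comparable, and Ye's argument applies again.

Section \ref{form} formulates the problem and Section \ref{ass} lists the assumptions. Section \ref{poisson} solves the multichain pseudo-Poisson equation and proves Proposition \ref{flux}. The algorithm is defined and analyzed in Section \ref{pia}.

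\section{Definitions and problem formulation}\label{form}

\subsection{Presentation of the control problem}

For functions, $\|\cdot\|$ is the supremum norm; for kernels it is the induced operator norm; for signed measures it is the total variation norm. We write $\xi(f)=\int f\,d\xi$. All constants hidden in $O(\cdot)$ are absolute.

Let $E$ be an open subset of $\mathbb R^d$. The process follows a flow $\phi$. At a point $y$, under a control $v\in\mathbb U(y)$, it jumps with rate $\lambda(y,v)$, and it must jump when it reaches $\partial E$. The new location has law $Q(y,v;\cdot)$ on $E$. There is a running cost $f(y,v)\ge0$ and a cost $r(y,v)\geq 0$ for each jump from the boundary. All data are Borel measurable; see \cite{Da,CD} for the construction. Let $T_0=0<T_1<\cdots$ be the jump times and $Z_0,Z_1,\dots$ the post-jump locations.

An \emph{action} $a$ at $x\in E$ consists of a feasible measurable control along the curve $t\mapsto\phi(x,t)$ and a feasible control for the boundary. A \emph{policy} $u$ assigns an action $u(x)$ to each $x$, measurably in $(x,t)$; we suppose that policies exist. If each cell of a countable Borel partition is assigned its own policy, the result is again a policy, called a \emph{splice}. A \emph{strategy} is a sequence $U=(w_0,w_1,\dots)$ of policies, where $w_k(Z_k)$ is applied between $T_k$ and $T_{k+1}$. These are the admissible strategies of \cite{CD}. A policy is identified with a constant sequence. If $\mathbf J(s)$ is the cost incurred up to time $s$, the criterion to be minimized is
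\[
\cA(U,x)=\limsup_{s\to\infty}\frac1s\,\EE^U_x[\mathbf J(s)].
\]

\subsection{Discrete-time operators}

For an action $a$ at $x$, let $G(x,a;\cdot)$ be the law of the next post-jump location, $\cL(x,a)$ the mean time to the next jump, and $c(x,a)$ the mean cost up to and including that jump. In the notation of \cite{CD}, $c=Lf+Hr$. For a policy $u$ we write $G_u$, $\cL_u$, $c_u$ for these objects evaluated at $a=u(x)$. The function $\cL_u$ also acts as a multiplication operator.

The analysis of the algorithm uses only $(G,\cL,c)$, so it applies to any semi-Markov decision model. An MDP is the case $\cL\equiv1$. A \emph{finite model} has $n$ states and $m$ state-action pairs.

\section{Assumptions}\label{ass}

Throughout, $\tau\geq2$ is an integer. The first condition says that post-jump laws have bounded densities.

\begin{assumption}\label{A1}
There is a probability $\pi$ on $E$ such that $G(x,a;\cdot)\le\tau\pi$ for all $x$ and $a$.
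\end{assumption}

This holds if $Q(y,v;\cdot)\le\tau\pi$. In a finite model we always take $\pi$ uniform and $\tau\geq n$, so that it holds automatically. The next condition includes a choice of units for time and cost.

\begin{assumption}\label{A2}
We have $1\le\cL\le\tau$ and $0\le c\le\cL$. The second moments of the time and of the cost between two jumps are bounded by a constant, uniformly in $x$ and $a$.
\end{assumption}

Assumption \ref{A1} implies Doeblin's condition for each $G_u$. We use its classical consequences \cite{Do,YK}. The Ces\`aro averages of the powers of $G_u$ converge in norm to a kernel $\Pi_u$, whose rows are invariant probabilities. The \emph{deviation kernel} $D_u=(I-G_u+\Pi_u)^{-1}-\Pi_u$ is bounded, commutes with $G_u$, and satisfies
\[
(I-G_u)D_u=I-\Pi_u,\qquad \Pi_uD_u=D_u\Pi_u=0.
\]
Every invariant probability is a mixture of finitely many mutually singular ergodic ones, and is at most $\tau\pi$. The \emph{class} of an ergodic measure $\nu$ is the set $\{d\nu/d\pi>0\}$. It has $\pi$-measure at least $1/\tau$, so there are at most $\tau$ classes. We denote their union by $\Rec(u)$.

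No transition charges a $\pi$-null set. We therefore treat classes and closed (that is, absorbing) sets modulo null sets; deleting a null set makes such a set exactly closed. Classes are closed, and a closed set that meets a class in positive measure contains it.

The last condition is the mixing hypothesis.

\begin{assumption}\label{A3}
$\|D_u\|\le\tau$ for every policy $u$.
\end{assumption}

\begin{remark}\label{examples}
(i) Let $P_k=k^{-1}\sum_{j<k}G_u^j$. Then $\|P_k-\Pi_u\|\le2\|D_u\|/k$. Conversely, $\|P_k-\Pi_u\|\le1/2$ implies $\|D_u\|\le2k$, because $\|D_u-P_kD_u\|\le k$ and $P_kD_u=(P_k-\Pi_u)D_u$. So $\|D_u\|$ is, up to constants, the Ces\`aro mixing time.

(ii) If $\|G_u^k-\Pi_u\|\le\alpha\kappa^k$, which is the unweighted form of the ergodicity assumed in \cite{CD}, then $\|D_u\|\le\alpha/(1-\kappa)$. For instance, if any two transition laws share mass $\eta$, then $\|D_u\|\le2/\eta$. In such a model the stationary probabilities can be arbitrarily small, and there need not be a state that all policies visit.

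(iii) In a finite model, suppose that a set containing exactly one state from each class is hit in mean time at most $H$. Solving the Poisson equation by summation up to the hitting time, and then centering, gives $\|D_u\|\le4H$. This covers the models of \cite{AG}, and it gives $\|D_u\|\le4n$ for deterministic transitions.
\end{remark}

\section{A pseudo-Poisson equation}\label{poisson}

Policies are evaluated by the following multichain form of the equation of \cite{CD}. For finite models it goes back to \cite{Ho,DF}.

\begin{definition}
A pair $(\rho,h)$ of bounded functions solves the \emph{pseudo-Poisson equation} of $u$ if
\begin{equation}\label{PE}
\rho=G_u\rho,\qquad h=c_u-\rho\cL_u+G_uh,\qquad \Pi_u(\cL_uh)=0.
\end{equation}
\end{definition}

As in \cite{MV}, we compare it with a discounted equation. For $\beta>0$ put
\[
K_u=I-G_u+\beta\cL_u,\qquad R_u=K_u^{-1},\qquad V_u=R_uc_u.
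\]
The kernel $R_u$ is nonnegative and $\beta R_u\cL_u=1$, so $0\le V_u\le1/\beta$. The \emph{residual} of an action is
\[
\delta_u(x,a)=\bigl(1+\beta\cL(x,a)\bigr)V_u(x)-c(x,a)-GV_u(x,a).
\]
Write $\delta_u^w(x)=\delta_u(x,w(x))$ and $\Delta_u=\sup_w\pi(\delta_u^w)$. Since $\delta_u^u=0$, splicing $w$ with $u$ shows that $\pi((\delta_u^w)^+)\le\Delta_u$. We shall often use
\begin{equation}\label{diff}
V_u-V_w=R_w\delta_u^w=-R_u\delta_w^u.
\end{equation}

\begin{lemma}\label{basic}
Let $u$ and $w$ be policies.
\begin{enumerate}
\item[(a)] If $\xi$ is an invariant probability of $G_u$ and $w=u$ off $F$, then $\|\xi-\xi\Pi_w\|\le2\tau\xi(F)$. In particular, $\xi$ and $\xi\Pi_w$ differ by at most $\tau\xi(F)$ on every set.
\item[(b)] $\sum_{k\ge0}G_u^k1_{E\setminus\Rec(u)}\le2\tau$.
\item[(c)] If $\xi$ is an invariant probability of $G_u$ and $g\ge0$, then $\xi(K_ug)\le\beta\tau^2\pi(g)$.
\item[(d)] $\beta\,\pi((V_u-V_w)^+)\le2\tau\Delta_u$.
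\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows from the perturbation identity $\xi-\xi\Pi_w=\xi(G_u-G_w)D_w$ of \cite{Sw}. For (b), let $g=1_{E\setminus\Rec(u)}$. Then $\Pi_ug=0$, so $\sum_{k<p}G_u^kg=(I-G_u^p)D_ug\le2\tau$ for every $p$. For (c), note that $\xi(K_ug)=\beta\xi(\cL_ug)$. For (d), put $d=(\delta_u^w)^+$ and $d'=d/(1+\beta\cL_w)$. Then $R_wd=d'+R_wG_wd'$, so $\beta R_wd\le d+\tau\pi(d)$. Now integrate and use \eqref{diff}.
\end{proof}

\begin{proposition}\label{expansion}
Equation \eqref{PE} has a unique solution $(\rho_u,h_u)$. Define
\begin{align*}
I_u(x,a)&=\rho_u(x)-G\rho_u(x,a),\\
J_u(x,a)&=h_u(x)+\rho_u(x)\cL(x,a)-c(x,a)-Gh_u(x,a).
\end{align*}
For $\beta\le1/\tau$ we have
\begin{equation}\label{exp}
\|\beta V_u-\rho_u\|\le4\beta\tau^2,\qquad |\delta_u-\beta^{-1}I_u-J_u|\le13\beta\tau^4.
\end{equation}
\end{proposition}

\begin{proof}
Drop the index $u$ and set
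\[
\rho=\Pi\Bigl(\frac{\Pi c}{\Pi\cL}\Bigr),\qquad h_0=D(c-\rho\cL),\qquad h=h_0-\Pi\Bigl(\frac{\Pi(\cL h_0)}{\Pi\cL}\Bigr).
\]
On the class of $\nu$ we have $\rho=\nu(c)/\nu(\cL)$. Hence $\Pi(c-\rho\cL)=0$, and \eqref{PE} holds with $0\le\rho\le1$ and $\|h\|\le2\tau^2$. A bounded function $g=Gg$ is constant on each class and equals $\Pi g$, so it vanishes if $\Pi(\cL g)=0$. Applying this to the difference of two solutions, first to $\rho$ and then to $h$, gives uniqueness.

Let $z=V-\rho/\beta-h$. Then $Kz=-\beta\cL h$, so $\|z\|\le\|h\|$. This gives the first bound. The function $y=D(\cL h)$ satisfies $(I-G)y=\cL h$ and $\|y\|\le2\tau^4$. Therefore $z=-\beta(y-\beta R(\cL y))$ and $\|z\|\le4\beta\tau^4$. The second bound follows from
\[
(\delta_u-\beta^{-1}I_u-J_u)(x,a)=\beta\cL(x,a)h(x)+\bigl(1+\beta\cL(x,a)\bigr)z(x)-Gz(x,a).\qedhere
\]
\end{proof}

The next proposition is the key to the paper. It describes the policies obtained by changing a given one on a set of small invariant measure. Put
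\[
\sigma=\frac1{48\tau^4},\qquad \beta_0=\frac1{200\tau^8}.
\]

\begin{proposition}\label{flux}
Let $\beta\le\beta_0$, let $\nu$ be an ergodic measure of $u$, and let $\nu(F)\le\sigma$. Let $\mathcal F$ be a finite family of policies that contains $u$ and whose members all agree with $u$ off $F$. Then there are a set $W$ with $\nu(W)=1$, closed for every member of $\mathcal F$, and a signed measure $b$ on $W$, such that for all $v,w\in\mathcal F$
\[
\pi\le bR_w\le48\tau^5\pi\quad\text{on }W,\qquad \|K_vR_w\|\le4\tau^2\quad\text{as an operator on }W.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a closed set containing a single class.}
Let $\bar G$ be the average of the kernels $G_w$, $w\in\mathcal F$. Let $W$ be the set on which $\sum_s2^{-s}\nu\bar G^s$ has positive density. It is closed for each $w\in\mathcal F$, and $\nu(W)=1$.

Fix $w\in\mathcal F$ and a class $B\subset W$ of $w$. We claim that $\nu(B)>1/2$. Define
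\[
B_0=B,\qquad B_{s+1}=B_s\cup\{x:\bar G(x,B_s)>0\},\qquad B_\infty=\textstyle\bigcup_sB_s.
\]
Since $B\subset W$, we have $\nu(B_\infty)>0$. The complement of $B_\infty$ is closed for $u$, so ergodicity gives $\nu(B_\infty)=1$.

Form a splice $w'$ as follows. On $B$ use $w$. At $x\in B_{s+1}\setminus B_s$ use the first member of $\mathcal F$ that enters $B_s$ from $x$ with positive probability. Elsewhere use $u$. Then $w'=u$ off $F$. Under $w'$ the set $B$ is closed and is reached with positive probability from every point of $B_\infty$. Hence no invariant probability of $w'$ charges $B_\infty\setminus B$. Lemma \ref{basic}(a) gives $\nu(B_\infty\setminus B)\le\tau\sigma<1/2$, which proves the claim.

Thus each $w\in\mathcal F$ has exactly one ergodic measure $\nu_w$ on $W$, and $\Pi_w(x,\cdot)=\nu_w$ for $x\in W$. From now on we work on $W$ and replace $\pi$ by $\pi(\cdot\mid W)$. This preserves Assumption \ref{A1} and only rescales $b$. Fix $w$ and write $G,\Pi,D,\cL$ for $G_w,\Pi_w,D_w,\cL_w$.

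\emph{Step 2: estimates on densities.}
For a signed measure $\zeta$, let $[\zeta]$ be the least constant with $|\zeta|\le[\zeta]\pi$. We have $\|\zeta\|\le[\zeta]$, and both $[\zeta G]$ and $[\zeta\Pi]$ are at most $\tau\|\zeta\|$. The identity $\zeta D=\zeta-\zeta\Pi+\zeta DG$ then gives
\begin{equation}\label{dens}
[\zeta D]\le2\tau^2[\zeta].
\end{equation}
By Lemma \ref{basic}(a), $\|\nu-\nu_w\|\le2\tau\sigma$. Since $\nu-\nu_w=\nu(G_u-G)+(\nu-\nu_w)G$, it follows that $[\nu-\nu_w]\le3\tau^2\sigma$. As $\nu_wD=0$, we obtain
\begin{equation}\label{nuD}
[\nu D]\le6\tau^4\sigma=1/8.
\end{equation}
Next let $p=4\tau^3$ and average the identity $D=\sum_{i<j}(G^i-\Pi)+G^jD$ over $j=1,\dots,p$. The first term is at least $I-p\Pi$, and $\sum_{j=1}^pG^jD=(I-G^p)D^2G$. Therefore
\begin{equation}\label{lower}
\pi D\ge\pi-p\nu_w-\frac{2\tau^3}{p}\pi=\frac12\pi-4\tau^3\nu_w.
\end{equation}

\emph{Step 3: the signed measure.}
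Put $q=8\tau^4$ and
\[
b_0=\pi-(1-q\beta)\nu,
\]
which does not depend on $w$. Let $\xi=b_0R_w$, so that $\xi(I-G)=b_0-\beta\cL\xi$, where $\cL\xi$ is the measure with density $\cL$ with respect to $\xi$. This equation shows that $[\xi]<\infty$. Taking total masses in it gives $\xi(\cL)=q$. Applying $D$ gives
\[
\xi=\xi(1)\nu_w+\zeta,\qquad \zeta=\pi D-(1-q\beta)\nu D-\beta(\cL\xi)D.
\]
By \eqref{dens} and \eqref{nuD},
\begin{equation}\label{zeta}
[\zeta-\pi D]\le\tfrac18+2\beta\tau^3[\xi],\qquad [\pi D]\le2\tau^2.
\end{equation}
From $q=\xi(1)\nu_w(\cL)+\zeta(\cL)$ we get $|\xi(1)|\le q+\tau[\zeta]$. Hence
\[
[\xi]\le\tau q+2\tau^2[\zeta]\le11\tau^5+[\xi]/400,
\]
and so $[\xi]\le12\tau^5$. Now \eqref{zeta} yields $[\zeta-\pi D]\le1/4$ and $[\zeta]\le3\tau^2$. Consequently $\xi(1)\ge(q-3\tau^3)/\tau\ge4\tau^3$, and \eqref{lower} gives
\[
\xi\ge4\tau^3\nu_w+\pi D-\tfrac14\pi\ge\tfrac14\pi.
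\]
The measure $b=4b_0$ has the first required property.

Finally let $g=R_wd$ with $\|d\|\le1$. Then $\beta\|g\|\le1$, so $\|(I-G)g\|\le1+\tau$ and $\|g-\nu_w(g)\|\le\tau(1+\tau)$. Therefore $\|K_vg\|\le2\tau(1+\tau)+\tau\le4\tau^2$.
\end{proof}

\section{The Policy Iteration Algorithm}\label{pia}

We first specify which improvements are allowed.

\begin{definition}\label{step}
Let $0<\theta\le1$. Let $\psi(x,a)$ vanish for $a=u(x)$, and suppose that $\bar\psi=\sup_w\pi(\psi(\cdot,w(\cdot)))$ is positive. The passage from $u$ to $u'$ is a \emph{$\theta$-step for $\psi$} if $u'=u$ off a Borel set $F$ and the function $d=\psi(\cdot,u'(\cdot))$ satisfies
\begin{enumerate}
\item[(S1)] $d\ge\theta\bar\psi$ on $F$;
\item[(S2)] $\pi(d)\ge\theta\bar\psi$;
\item[(S3)] $\pi(d1_{\Rec(u)})$ is either zero or at least $\theta\bar\psi$.
\end{enumerate}
\end{definition}

Such a step always exists for $\theta\le1/4$. Choose $w$ with $\pi(\psi(\cdot,w))\geq3\bar\psi/4$. The set where $\psi(\cdot,w)\ge\bar\psi/4$ contributes at least $\bar\psi/2$ to this integral. Switch to $w$ on its recurrent part or on its transient part, whichever contributes more.

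In a finite model, switch any nonempty set of states to actions with $\psi\ge\theta_0\max\psi$. This is a $(\theta_0/n)$-step. In particular a pivot of Dantzig's rule is a $(1/n)$-step.

Given a tolerance $\epsilon$, a weight $\omega$ and $\theta\le1/4$, the algorithm is the following.
\begin{enumerate}
\item[Step 1:] Choose any policy $u_0$ and set $k=0$.
\item[Step 2:] (Evaluation.) Solve \eqref{PE} for $u_k$. Form the score $s_k=\omega I_{u_k}+J_{u_k}$ and $\bar s_k=\sup_w\pi(s_k(\cdot,w))$.
\item[Step 3:] (Improvement.) If $\bar s_k\le\epsilon$, stop. Otherwise obtain $u_{k+1}$ by a $\theta$-step for $s_k$, increase $k$, and return to Step 2.
\end{enumerate}
If $u_k$ has a single class, then $I_{u_k}=0$ and $s_k$ is the quantity maximized in the improvement step of \cite{CD}.

\subsection{Convergence of the PIA}

We first count the steps of the discounted version. Fix $\beta>0$ and policies $u_0,\dots,u_N$ such that each passage from $u_k$ to $u_{k+1}$ is a $\theta$-step for $\delta_{u_k}$. An index $k$ now stands for $u_k$. Let $F_k$ be the switched set and $d_k=\delta_k^{k+1}\ge0$. By \eqref{diff}, $V_k-V_{k+1}=R_{k+1}d_k\ge0$. Two cases are treated together.
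\begin{itemize}
\item[(G)] The model is general, $\beta\le1$, and $\Delta_k\ge\epsilon$ for all $k<N$, where $\epsilon\le1$. Put $\Lambda=\log(\tau/(\beta\epsilon))$.
\item[(F)] The model is finite. Put $\Lambda=m\log\tau$.
\end{itemize}

\begin{lemma}\label{windows}
Let $(\Phi_k)$ be nonincreasing and nonnegative, and let $B\ge1$. Suppose that for $k$ in a set $\mathcal I$,
\[
\Phi_k-\Phi_{k+1}\ge\lambda_k\max(\Phi_k,y_k)\quad\text{and}\quad\Phi_k\le By_k,
\]
where the numbers $y_k>0$ take at most $p$ values. Then $\sum_{k\in\mathcal I}\lambda_k\le p(1+\log B)$.
\end{lemma}

\begin{proof}
If $y_k=y$, then $\lambda_k\le\int_{\Phi_{k+1}}^{\Phi_k}dz/\max(z,y)$. These intervals do not overlap and lie in $[0,By]$. The integral over $[0,By]$ is $1+\log B$.
\end{proof}

The next lemma is the argument of \cite{Ye,KM}. As in \cite{PY}, the last policy of a stretch serves as the reference. A superscript $Y$ denotes the restriction of an operator to functions that vanish off $Y$, and $R_k^Y=(K_k^Y)^{-1}$.

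\begin{lemma}\label{ye}
Let $j\le l$ and $Y\subset E$. Suppose that $Y$ is closed for $u_j,\dots,u_l$, or that $V_j=\dots=V_l$ off $Y$. Suppose also that there are a signed measure $b$ on $Y$ and $1\le M=O(\tau^9)$ such that
\[
\pi\le bR^Y_k\le M\pi\ \text{ on }Y,\qquad \|K_k^YR^Y_{k'}\|\le M\qquad(j\le k,k'\le l).
\]
Then, for $\theta'>0$, the number of $k\in[j,l)$ with $\pi(d_k1_Y)\ge\theta'\Delta_k$ is $O(M\Lambda/\theta')$.
\end{lemma}

\begin{proof}
Under either hypothesis, \eqref{diff} holds on $Y$ with $R^Y$ in place of $R$. Put $\xi_k=bR_k^Y$ and $\Phi_k=b(V_k-V_l)$. Then $\Phi_l=0$ and
\[
\Phi_k-\Phi_{k+1}=\xi_{k+1}(d_k)\ge\pi(d_k1_Y),\qquad \Phi_k=\xi_l(\delta_k^l)\le M\Delta_k.
\]
So at each step being counted,
\[
\Phi_k-\Phi_{k+1}\ge\frac{\theta'}M\max(\Phi_k,\Delta_k)>0.
\]

In case (G) we have $\Delta_k\le2\tau/\beta$. Apply Lemma \ref{windows} with $y_k=\epsilon$ and $B=2M\tau/(\beta\epsilon)$.

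In case (F) let $\alpha_k=\max_Y(-\delta_l^k)$. This is a value of the fixed function $-\delta_l$, so it has at most $m$ possible values. On the one hand $\Phi_k=\xi_k(-\delta_l^k)\le M\alpha_k$ at the counted steps. On the other hand,
\[
-\delta_l^k=K_k^Y(V_k-V_l)=\sum_{i=k}^{l-1}K_k^YR_{i+1}^Yd_i\quad\text{on }Y,
\]
so $\alpha_k\le Mn\sum_{i=k}^{l-1}\pi(d_i1_Y)\le Mn\Phi_k$. Apply Lemma \ref{windows} with $y_k=\alpha_k/(Mn)$ and $B=M^2n$.
\end{proof}

Until Theorem \ref{count} we assume that $\beta\le\beta_0$. In case (F) let $u_*$ be an optimal policy for the discounted problem, so that $\delta_*\le0$. Write $A^u=-\delta_*^u\ge0$. The following lemma shows that a policy with small residuals cannot use a bad action at a recurrent state, however rarely that state is visited.

\begin{lemma}\label{recurrent}
In case (F) there is $\Gamma=O(\tau^{14})$, $\Gamma\geq1$, such that $A^u\le\Gamma\Delta_u$ on $\Rec(u)$ for every policy $u$.
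\end{lemma}

\begin{proof}
Let $\nu$ be an ergodic measure of $u$. Since $A^u=K_u(V_u-V_*)$, Lemma \ref{basic}(c,d) gives $\nu(A^u)\le2\tau^3\Delta_u$. Let $F=\{x:\nu(\{x\})<\sigma/n\}$, so that $\nu(F)\le\sigma$. Let $w$ equal $u_*$ on $F$ and $u$ elsewhere. Then
\[
A^w=A^u1_{E\setminus F}\le2\tau^4\Delta_u/\sigma.
\]
Apply Proposition \ref{flux} to $\{u,w\}$. By \eqref{diff},
\[
\pi(A^u1_W)\le bR_uA^u=b(V_u-V_*)=bR_w\delta_u^w+bR_wA^w\le48\tau^5\Bigl(1+\frac{2\tau^4}{\sigma}\Bigr)\Delta_u.
\]
The class of $\nu$ lies in $W$, and each state has $\pi$-measure $1/n\geq1/\tau$. The result follows.
\end{proof}

Define the \emph{mass} $\mu_k$ of step $k$ as the maximum of $\xi(F_k)$ over the invariant probabilities $\xi$ of the new policy $u_{k+1}$.

\begin{proposition}\label{mass}
$\sum_{k<N}\mu_k=O(\tau^3\Lambda/\theta)$.
\end{proposition}

\begin{proof}
Put $\Phi_k=\pi(V_k-V_N)$ in case (G) and $\Phi_k=\pi(V_k-V_*)$ in case (F). By Lemma \ref{basic}(d), $0\le\Phi_k\le H_k:=2\tau\Delta_k/\beta$. Let $\xi$ attain $\mu_k$. By (S1) and Lemma \ref{basic}(c),
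\[
\theta\Delta_k\mu_k\le\xi(d_k)=\xi\bigl(K_{k+1}(V_k-V_{k+1})\bigr)\le\beta\tau^2(\Phi_k-\Phi_{k+1}).
\]
Thus $\Phi_k-\Phi_{k+1}\ge\lambda_kH_k$ with $\lambda_k=\theta\mu_k/(2\tau^3)$. To apply Lemma \ref{windows} it remains to choose $y_k\le H_k$.

In case (G) take $y_k=\epsilon$ and $B=1/(\beta\epsilon)$.

In case (F), $\Phi_k>0$ for $k<N$. Let $\alpha$ and $\alpha'$ be the maxima of $A^{u_k}$ on $\Rec(u_k)$ and on its complement, the latter being $0$ if the complement is empty. Since $V_k-V_*=R_kA^{u_k}$, Lemma \ref{basic}(b) gives $\Phi_k\le\alpha/\beta+2\tau\alpha'$. There are two possibilities.
\begin{itemize}
\item If $\Phi_k\le2\alpha/\beta$, take $y_k=\alpha/(\beta\Gamma)$. Lemma \ref{recurrent} gives $y_k\le H_k$, and $\Phi_k\le2\Gamma y_k$.
\item Otherwise $\Phi_k\le4\tau\alpha'$, and we take $y_k=\alpha'/(2n)$. Since $A^{u_k}=K_k(V_k-V_*)\le2(V_k-V_*)$, we have $y_k\le\Phi_k\le8n\tau y_k$.
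\end{itemize}
The $y_k$ take at most $2m$ values, and $\log B=O(\log\tau)$.
\end{proof}

Steps of small total mass cannot create a new class. Put $\bar\mu=\sigma/(2\tau^2)$.

\begin{lemma}\label{trace}
Suppose that $\mu_j+\dots+\mu_{k-1}\le\bar\mu$, and let $F=F_j\cup\dots\cup F_{k-1}$. For every class $C$ of $u_k$ there is an ergodic measure $\nu$ of $u_j$ with $\nu(C)>1/2$ and $\nu(F)\le\sigma$. In particular $u_k$ has at most as many classes as $u_j$. If the two numbers are equal, then $\nu(F)\le\sigma$ for every ergodic measure $\nu$ of $u_j$.
\end{lemma}

\begin{proof}
Let $\xi_k$ be the ergodic measure of $C$, and define $\xi_i=\xi_{i+1}\Pi_i$ for $i=k-1,\dots,j$. Each $\xi_i$ is invariant for $u_i$. Hence $\xi_{i+1}(F_i)\le\mu_i$, and by Lemma \ref{basic}(a) the measures $\xi_i$ and $\xi_{i+1}$ differ by at most $\tau\mu_i$ on every set. It follows that $\xi_j(E\setminus C)\le\tau\bar\mu$. With $F^i=F_i\cup\dots\cup F_{k-1}$ and $F^k=\emptyset$, it also follows that
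\[
\xi_i(F^i)\le\xi_{i+1}(F^{i+1})+(1+\tau)\mu_i,
\]
so $\xi_j(F)\le2\tau\bar\mu$. Some ergodic measure $\nu$ of $u_j$ has weight at least $1/\tau$ in $\xi_j$. It satisfies $\nu(E\setminus C)\le\tau^2\bar\mu<1/2$ and $\nu(F)\le\sigma$. Distinct classes are disjoint, so they receive distinct measures $\nu$. This gives the last two assertions.
\end{proof}

We can now prove the main result of this subsection.

\begin{theorem}\label{count}
In both cases (G) and (F), $N=O\bigl(\tau^{19}(\Lambda/\theta)^3\bigr)$.
\end{theorem}

\begin{proof}
Suppose first that $\beta>\beta_0$. Take $Y=E$ and $b=(1+\beta\tau)\pi$. The measure $\xi=bR_k$ satisfies $(1+\beta\cL_k)\xi=b+\xi G_k$ and $\xi(1)\le\tau+1/\beta$. Hence $\pi\le\xi\le(\tau+\tau^2+\tau/\beta)\pi$. Also $\|K_kR_{k'}\|\le\tau+2/\beta$. By (S2) and Lemma \ref{ye}, $N=O(\tau^9\Lambda/\theta)$.

Now let $\beta\le\beta_0$. Cut $\{0,\dots,N\}$ into consecutive intervals, called \emph{epochs}. The epoch starting at $j$ is the longest interval $[j,l]$ such that $\mu_j+\dots+\mu_{l-1}\le\bar\mu$ and $u_j,\dots,u_l$ all have the same number of classes. The next epoch starts at $l+1$.

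\emph{The number of epochs.}
If $l<N$, Lemma \ref{trace} shows that either $\mu_j+\dots+\mu_l>\bar\mu$, or $u_{l+1}$ has fewer classes than $u_j$. By Proposition \ref{mass}, the first alternative occurs $O(\tau^9\Lambda/\theta)$ times. The second cannot occur $\tau$ times in succession. So there are $O(\tau^{10}\Lambda/\theta)$ epochs.

Fix an epoch $[j,l]$. Call a step $k\in[j,l)$ \emph{recurrent} if $\pi(F_k\cap\Rec(u_k))>0$, and \emph{transient} otherwise.

\emph{Recurrent steps.}
Let $\nu_1,\dots,\nu_p$, with $p\le\tau$, be the ergodic measures of $u_j$. By Lemma \ref{trace}, each gives mass at most $\sigma$ to $F_j\cup\dots\cup F_{l-1}$. Proposition \ref{flux}, applied to $\nu_i$ and $\{u_j,\dots,u_l\}$, provides a closed set $W_i$ on which Lemma \ref{ye} applies with $M=48\tau^5$. By Lemma \ref{trace} again, every class of every policy of the epoch meets some $W_i$ in positive measure, and so lies in it. By (S3), a recurrent step therefore has $\pi(d_k1_{W_i})\ge\theta\Delta_k/\tau$ for some $i$. Summing the bound of Lemma \ref{ye} over $i$, the epoch has $O(\tau^7\Lambda/\theta)$ recurrent steps.

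\emph{Transient steps.}
Consider a block of consecutive transient steps in the epoch. Each of them preserves all existing classes and the values on them. The number of classes is constant, so $Y=E\setminus\Rec(u_k)$ is the same throughout the block, and $V_k$ does not change off $Y$. By Lemma \ref{basic}(b), $\|R_k^Y\|\le2\tau$. Take $b=2\pi$ on $Y$. The measure $\xi=bR_k^Y$ has mass at most $4\tau$ and satisfies $(1+\beta\cL_k)\xi=b+\xi G_k$ on $Y$. Hence $\pi\le\xi\le5\tau^2\pi$ on $Y$. Also $\|K_k^YR_{k'}^Y\|\le6\tau$. By (S2) and Lemma \ref{ye}, the block has $O(\tau^2\Lambda/\theta)$ steps.

An epoch thus has length $O(\tau^9(\Lambda/\theta)^2)$. Multiplying by the number of epochs completes the proof.
\end{proof}

\subsection{Optimality of the PIA}

We now relate $\rho_u$ to the cost of the continuous-time process, and show that nonstationary strategies do no better than policies.

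\begin{proposition}\label{verify}
For every policy $u$, $\cA(u,\cdot)=\rho_u$. For every strategy $U$ and every $\eta>0$ there is a policy $w$ with $\rho_w\le\cA(U,\cdot)+\eta$ on $E$.
\end{proposition}

\begin{proof}
Fix $U=(w_0,w_1,\dots)$ and a starting point $x$. Let $\kappa$ bound the second moments in Assumption \ref{A2}, and let $N_s$ be the number of $k\geq0$ with $T_k\le s$. Given the past, $\min(T_{k+1}-T_k,2\kappa)$ has mean at least $1/2$. Optional stopping gives $\EE N_s\le2(s+2\kappa)$. In particular $T_k\to\infty$. The inter-jump interval containing $s$ has mean length and mean cost at most $(\kappa\,\EE N_s)^{1/2}=o(s)$. Let $Z(s)$ be the last post-jump location at time $s$. For bounded $g$, optional stopping now gives
\begin{gather*}
\EE\,\mathbf J(s)=\EE\sum_{k<N_s}c_{w_k}(Z_k)+o(s),\qquad
\Bigl|\EE\sum_{k<N_s}(g-G_{w_k}g)(Z_k)\Bigr|\le2\|g\|,\\
\EE\sum_{k<N_s}(g\cL_{w_k})(Z_k)=\EE\int_0^sg(Z(t))\,dt+o(s).
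\end{gather*}
If $g(Z_k)$ is a submartingale, it converges almost surely. Then $s^{-1}\EE\int_0^sg(Z(t))\,dt$ tends to a limit that is at least $g(x)$, with equality for a martingale. The first assertion follows from these facts and \eqref{PE}.

For the second, let $\mathcal W$ be the set of splices of $w_0,w_1,\dots$. The map
\[
g\mapsto\inf_k\frac{c_{w_k}+G_{w_k}g}{1+\beta\cL_{w_k}}
\]
is a monotone contraction on bounded Borel functions. Its fixed point $V^\beta$ equals $\inf_{w\in\mathcal W}V_w$, and it is a uniform limit of functions $V_w$ with $w\in\mathcal W$. Let $\rho^\circ=\inf_{w\in\mathcal W}\rho_w$. By \eqref{exp}, $\|\beta V^\beta-\rho^\circ\|\le4\beta\tau^2$ for small $\beta$. Hence $\rho^\circ$ is a uniform limit of functions $\rho_w$, and
\[
c_{w_k}\ge(\rho^\circ-4\beta\tau^2)\cL_{w_k}+V^\beta-G_{w_k}V^\beta\qquad\text{for all }k.
\]
Multiplying by $\beta$ and letting $\beta\to0$ gives $\rho^\circ\le G_{w_k}\rho^\circ$, so $\rho^\circ(Z_k)$ is a submartingale. Summing the displayed inequality over $k<N_s$ yields $\cA(U,x)\ge\rho^\circ(x)-4\beta\tau^2$. Let $\beta\to0$.
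\end{proof}

\begin{theorem}\label{main1}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. Let $0<\epsilon\le1$, $0<\theta\le1/4$ and $\omega\ge52\tau^4/(\theta\epsilon)$. From any initial policy, and for any choice of $\theta$-steps, the PIA stops after
\[
O\bigl(\tau^{19}\theta^{-3}\log^3\omega\bigr)
\]
iterations. The final policy $u$ satisfies, for every strategy $U$,
\[
\int_E\bigl(\cA(u,x)-\cA(U,x)\bigr)^+\pi(dx)\le3\tau\epsilon.
\]
If every policy has a single class, then $\cA(u,x)\le\inf_U\cA(U,x)+3\tau\epsilon$ for every $x\in E$.
\end{theorem}

\begin{proof}
Take $\beta=1/\omega$. By \eqref{exp}, $|\delta_{u_k}-s_k|\le\theta\epsilon/4$. If the algorithm does not stop at $k$, then $\bar s_k>\epsilon$, and so
\[
\tfrac34\epsilon\le\Delta_k\le\tfrac54\bar s_k.
\]
On the switched set, (S1) gives $\delta_k^{k+1}\ge\frac34s_k(\cdot,u_{k+1})$. Each iteration is therefore a $(\theta/2)$-step for $\delta_{u_k}$. Theorem \ref{count} applies in case (G), with $\Lambda=O(\log\omega)$.

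At termination $\Delta_u\le5\epsilon/4$. By Lemma \ref{basic}(d) and \eqref{exp}, every policy $w$ satisfies
\[
\pi\bigl((\rho_u-\rho_w)^+\bigr)\le2\tau\Delta_u+8\beta\tau^2\le3\tau\epsilon.
\]
Proposition \ref{verify} gives the integral bound. With a single class, $\rho_u$ and $\rho_w$ are constants, which gives the last assertion.
\end{proof}

Taking $\theta=1/4$, the least admissible $\omega$, and $\epsilon/(3\tau)$ in place of $\epsilon$ gives the bound announced in the introduction.

\subsection{Finite models and the simplex method}

In a finite model the tolerance can be dispensed with. For discounted costs, \emph{Dantzig's rule} switches one state-action pair of largest residual, and stops when no residual is positive.

For average costs the rule switches a pair that maximizes $I_u$ if this maximum is positive. Otherwise it switches a pair that maximizes $J_u$ among those with $I_u=0$, and it stops if that maximum is also zero. Ties are broken arbitrarily. A rule of this kind is analyzed for deterministic models in \cite{ZY}.

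\begin{theorem}\label{main2}
Consider an MDP with $n$ states, $m$ state-action pairs and arbitrary real costs. Let $\tau\ge\max(n,2)$ be an integer with $\|D_u\|\le\tau$ for every policy $u$. From any initial policy, Dantzig's rule reaches an optimal policy after
\[
O\bigl(m^3n^3\tau^{19}\log^3\tau\bigr)
\]
pivots. This holds
\begin{enumerate}
\item[(a)] for the discounted cost, with any discount factor $\gamma\in(0,1)$;
\item[(b)] for the average cost, with no restriction on the chain structure.
\end{enumerate}
Assertion (b) also holds for finite semi-Markov models, provided that $\tau\ge\max\cL/\min\cL$.
\end{theorem}

\begin{proof}
Rescaling time and costs, and adding a multiple of $\cL$ to $c$, changes neither rule. So we may assume that $1\le\cL\le\tau$ and $0\le c\le\cL$.

For (a) take $\beta=1/\gamma-1$. Then $V_u$ and $\delta_u$ are positive multiples of the usual discounted value and residual. Every pivot is a $(1/n)$-step, and Theorem \ref{count} applies in case (F).

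For (b), recall from \eqref{exp} that $\delta_u-\beta^{-1}I_u-J_u\to0$ as $\beta\to0$. There are finitely many policies and actions. So for one sufficiently small $\beta$, every pivot the rule can make satisfies $\delta_u(x,a)\ge\frac12\max\delta_u>0$. It is then a $1/(2n)$-step, and Theorem \ref{count} gives a bound that does not depend on $\beta$. When the rule stops, $\Delta_u\to0$ as $\beta\to0$. Lemma \ref{basic}(d) and \eqref{exp} then give $\rho_u\le\rho_w$ for every policy $w$, so $u$ is optimal by Proposition \ref{verify}.
\end{proof}

\begin{remark}
Each pivot requires only the solution of linear systems. Dantzig's rule is therefore strongly polynomial on every family of MDP's whose policies have polynomial Ces\`aro mixing time. The same proof, with an extra factor $\theta_0^{-3}$, covers every discounted rule that switches a nonempty set of states to actions whose residuals are at least $\theta_0$ times the largest one. Some restriction on the rule is necessary, since Howard's rule is exponential on deterministic models \cite{ZY}, where $\tau=4n$ is admissible. The dependence on $\tau$ cannot be removed either, by the exponential lower bound for Dantzig's rule in \cite{DM}.
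\end{remark}

\end{document}
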